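\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title{Recognizing Map Graphs of Bounded Treewidth\\ via Minimal Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map graph records which nations of a map on the sphere touch each other. Angelini, Bekos, Da~Lozzo, Gronemann, Montecchiani, and Tappini proved that, given an $n$-vertex graph and a tree-decomposition of width $t$, one can find in $t^{O(t)}\cdot n$ time the least $k$ for which the graph has a $k$-map, or a hole-free $k$-map, together with a certificate. We give a short, self-contained proof of their theorem. We first modify the decomposition so that adjacent bags intersect in minimal separators. Any map then splits into small pieces, one per bag, and the only topological information that two adjacent pieces must share is one cyclic order. The algorithm is a single recurrence that tries all pieces. Holes are detected by counting edges.
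\end{abstract}

\section{Introduction}

A \emph{map} of a graph $G=(V,E)$ consists of a \emph{nation} $\M(v)$ for each $v\in V$. Nations are subsets of the sphere homeomorphic to a closed disk, their interiors are pairwise disjoint, and two of them intersect exactly when the corresponding vertices are adjacent. In a \emph{$k$-map} no point belongs to more than $k$ nations, and in a \emph{hole-free} map the nations cover the sphere. Chen, Grigni, and Papadimitriou~\cite{CGP02} introduced maps as a relaxation of planarity. They showed that $G$ has a map if and only if it has a \emph{witness}: a planar bipartite graph with sides $V$ and $I$ in which two vertices of $V$ have a common neighbor exactly when they are adjacent in $G$.

Finding a witness has proved difficult. Thorup~\cite{Tho98} announced a polynomial-time recognition algorithm for map graphs, whose exponent is estimated at about $120$~\cite{CGP06}. Cubic-time algorithms are known for $4$-maps, without holes~\cite{CGP06} and with holes allowed~\cite{Bra19}, and outerplanar witnesses can be found in linear time~\cite{MRS18}. Angelini et al.~\cite{ABD24} handled all values of $k$, with or without holes, for graphs of bounded treewidth.

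\heading{Our contribution} We give a simpler proof of the main theorem of~\cite{ABD24}.

\begin{theorem}[Angelini et al.~\cite{ABD24}]\label{th:main}
Let $G$ be an $n$-vertex graph, given with a tree-decomposition of width $t$. In $t^{O(t)}\cdot n$ time one can compute the least $k$ such that $G$ has a $k$-map, along with a witness certifying this, or report that there is no such $k$. The same holds for hole-free $k$-maps.
\end{theorem}

The original proof works on an arbitrary nice tree-decomposition, where a partial witness can meet a bag in many faces, each with several boundary walks. It compresses these faces into embedded ``sketches'', controls their homotopic parallel edges, equips them with counters to detect holes, and analyzes three operations on them. Our proof needs none of this, and the algorithm does not keep track of faces from one bag to the next. Apart from textbook facts on planar and chordal graphs, recalled in Section~\ref{se:prelim}, everything we use is proved below. (The appendix of~\cite{ABD24} gives another short argument, via Courcelle's theorem, but it yields neither the time bound nor the hole-free case.)

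\heading{Proof strategy} We arrange that, whenever two adjacent bags intersect in a set $S$, each side of $S$ contains a connected subgraph with a neighbor of every vertex of $S$. In a witness, these two subgraphs contract to the poles of a plane $K_{2,|S|}$, and so they see $S$ in opposite cyclic orders. Contracting one such subgraph in each direction from a bag yields a small plane graph, which we call a local witness. Conversely, local witnesses with matching cyclic orders can be glued together. It thus suffices to choose a local witness for each bag.

The ingredients have precedents. Our preprocessing computes a minimal triangulation inside a given one, a task studied in~\cite{BHT01,Dah97}. It rests on the criterion of Rose, Tarjan, and Lueker~\cite{RTL76}, and the link with minimal separators is well known~\cite{PS97}. Minimal separators of plane graphs were viewed as closed curves by Bouchitt\'e, Mazoit, and Todinca~\cite{BMT03}; see~\cite{HHHW26,MSU26} for recent uses in tree-decompositions. Dynamic programming along closed curves underlies sphere-cut decompositions~\cite{DPBF10}. Gluing plane graphs along a tree, at vertices with matching rotations, is the idea of the cd-tree of Bl\"asius and Rutter~\cite{BR16} for clustered planarity. What we add is the observation that minimal separators of $G$ provide such a gluing scheme for all witnesses of $G$ at once, before any of them is known.

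\heading{Paper structure} Section~\ref{se:prelim} fixes notation and Section~\ref{se:basic} proves two facts about witnesses. Section~\ref{se:local} reduces the problem to choosing local witnesses, and Section~\ref{se:algo} describes the algorithm. Section~\ref{se:concl} closes with open problems.

\section{Preliminaries}\label{se:prelim}

Graphs are finite and simple unless stated otherwise. We assume $n\ge 3$: for $n\le 2$ the least $k$ is the size of a largest clique, and only $K_2$ has a hole-free map. We also take $t\ge2$ to be an upper bound on the width and assume, as usual, that the given decomposition has $O(n)$ nodes.

\heading{Embeddings} A \emph{plane graph} is a graph drawn without crossings on the oriented sphere. The \emph{rotation} at a vertex is the clockwise cyclic order of its neighbors. Contracting a subtree of a plane graph gives a plane (multi)graph, in which the edges at the new vertex appear in the order in which a walk around the subtree meets them. The two poles of a plane $K_{2,s}$ have opposite rotations. The \emph{deficiency} of a bipartite graph $H$ is
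\[
\delta(H)=2|V(H)|-4-|E(H)|.
\]
By Euler's formula, a plane bipartite graph $H$ with at least three vertices has $\delta(H)\ge0$. If it has at least four vertices and $\delta(H)=0$, then each face is bounded by a $4$-cycle.

\heading{Tree-decompositions} A \emph{tree-decomposition} of $G$ is a tree $T$ with a \emph{bag} $B_x\subseteq V$ at each node $x$, such that each edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{width} is $\max_x|B_x|-1$. Every clique lies in a bag. For adjacent nodes $x,y$, let $S_{xy}=B_x\cap B_y$, let $T_{xy}$ be the component of $T-xy$ containing $y$, and let $V_{xy}$ be the set of vertices that occur only in bags of $T_{xy}$.

A graph is \emph{chordal} if each cycle of length at least four has a chord. We use the following standard facts; see, e.g.,~\cite{BP93}. Joining every two vertices that share a bag gives a chordal graph. Given a chordal graph, one can compute in linear time a vertex ordering in which the later neighbors of each vertex form a clique, and a \emph{clique tree}, that is, a tree-decomposition whose bags are the at most $n$ maximal cliques.

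\section{Basic Properties of Witnesses}\label{se:basic}

As in~\cite{ABD24}, the vertices of a witness in $V$ are \emph{real vertices} and those in $I$ are \emph{intersection vertices}. In a \emph{$k$-witness}, each intersection vertex has degree at least $2$ and at most $k$. The next lemma is essentially due to Chen et al.~\cite{CGP02}; its second part is a counting form of the characterization by quadrangulations found there and in~\cite{ABD24}.

\begin{lemma}\label{le:maps}
$G$ has a $k$-map if and only if it has a $k$-witness. It has a hole-free $k$-map if and only if it has a $k$-witness $W$ with $\delta(W)=0$.
\end{lemma}

\begin{proof}
Given a $k$-map, take a finite set $P$ of points, each in at least two nations, such that any two intersecting nations share a point of $P$. Place each vertex $v$ inside $\M(v)$ and join it within $\M(v)$ to the points of $P\cap\M(v)$. This draws a $k$-witness $W_P$. Conversely, in a plane $k$-witness, thicken the star of each real vertex to a thin disk that tapers at the intersection vertices. These disks form a $k$-map.

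Now consider a hole-free $k$-map, and let $P$ be the set of all points in at least three nations. It is finite, since three nations sharing three points would give a plane $K_{3,3}$. As the nations are closed and cover the sphere, each point of $\partial\M(v)\setminus P$ lies in exactly one other nation. By connectedness, this nation $\M(w)$ is constant along each component of $\partial\M(v)\setminus P$, which by symmetry is also a component of $\partial\M(w)\setminus P$. Each boundary has at least two points of $P$, for otherwise $\partial\M(v)=\partial\M(w)$ and no room is left for a third nation. So the boundaries form a plane multigraph with vertex set $P$, whose $n$ faces are disks, and intersecting nations share a point of $P$. By Euler's formula this multigraph has $n+|P|-2$ edges. Each edge borders two nations, and $\M(v)$ is bordered by $|P\cap\M(v)|$ edges. Hence $W_P$ has $2(n+|P|-2)$ edges, that is, $\delta(W_P)=0$.

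Conversely, let $W$ be a plane $k$-witness with $\delta(W)=0$. Since $n\ge3$, it has an intersection vertex, so all its faces are bounded by $4$-cycles. Split each face into two triangles by a diagonal between its intersection vertices. The triangles at a real vertex $v$ form a closed disk $\M(v)$, and these disks tile the sphere. An intersection vertex lies exactly in the disks of its neighbors. Any other point lies in at most two disks, and if in two, it is on a diagonal whose ends lie in both. This is a hole-free $k$-map of $G$.
\end{proof}

Call two vertices \emph{twins} if they have the same neighborhood and degree at most two.

\begin{lemma}\label{le:size}
Let $H$ be a planar bipartite graph with sides $U$ and $J$, where $|U|=s$ and $J$ contains no twins. Then $H$ has at most $13s$ edges. In particular, the nonempty neighborhoods of the vertices of $J$ can be written as a word of length $26s$ over $s+1$ letters.
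\end{lemma}

\begin{proof}
The vertices of $J$ of degree one contribute at most $s$ edges. Those of degree two subdivide the edges of a simple planar graph on $U$, so they contribute at most $6s$. If the $j$ vertices of larger degree contribute $m$ edges, then $3j\le m\le 2(s+j)$, whence $j\le 2s$ and $m\le6s$. To obtain the word, list the neighborhoods, using one extra letter as delimiter and padding.
\end{proof}

\section{Local Witnesses}\label{se:local}

We begin by improving the decomposition. The following condition makes each $S_{xy}$ a minimal separator of $G$.

\begin{definition}
A tree-decomposition is \emph{two-sided} if no bag is contained in another and, for every ordered pair $(x,y)$ of adjacent nodes, $G[V_{xy}]$ has a component $C_{xy}$ in which every vertex of $S_{xy}$ has a neighbor.
\end{definition}

\begin{lemma}\label{le:twosided}
A two-sided tree-decomposition of $G$ with width at most $t$ and at most $n$ nodes can be computed in $t^{O(1)}\cdot n$ time.
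\end{lemma}

\begin{proof}
Let $H$ be the chordal graph joining all pairs that share a bag of the given decomposition. Call $uv\in E(H)\setminus E$ \emph{removable} if the common neighbors of $u$ and $v$ in $H$ form a clique. Deleting a removable edge $uv$ keeps $H$ chordal. Indeed, if $uv$ were the only chord of a cycle of $H$, it would split that cycle into two triangles, whose apices would be nonadjacent common neighbors. Delete removable edges one by one until none remains, and let $T$ be a clique tree of the final graph $H$. It is a tree-decomposition of $G$ of width at most $t$.

We find $C_{xy}$ by induction on the size of $T_{xy}$. Pick $u\in B_y\setminus B_x$, and let $C_{xy}$ be the component of $G[V_{xy}]$ containing $u$. Let $v\in S_{xy}$. If $uv\in E$, then $v$ has a neighbor in $C_{xy}$. Otherwise, as $uv$ is not removable, it lies in two maximal cliques of $H$. So $u,v\in S_{yz}$ for some neighbor $z$ of $y$, and $z\ne x$ because $u\notin B_x$. By induction, the connected set $C_{yz}\subseteq V_{yz}\subseteq V_{xy}$ contains neighbors of both $u$ and $v$. Hence $C_{yz}\subseteq C_{xy}$, and again $v$ has a neighbor in $C_{xy}$.

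For the running time, order the vertices of the initial graph $H$ so that each has at most $t$ later neighbors. This lets us test adjacency in $O(t)$ time, and list the $O(tn)$ edges and $O(t^2n)$ triangles. Keep for each edge a doubly linked list of its triangles. A removable edge is in fewer than $t$ triangles, so removability can be tested in $t^{O(1)}$ time. An edge can become removable only by losing a triangle. Thus we queue every edge once and, after each deletion, queue again the $O(t)$ edges that lost a triangle. This takes $O(t^2n)$ tests in total.
\end{proof}

From now on, fix $k$ and a two-sided tree-decomposition $T$ as in Lemma~\ref{le:twosided}.

\begin{definition}
A \emph{local witness} at a node $x$ is a plane bipartite graph $L_x$ with $B_x$ as one side. The other side consists of
\begin{itemize}
\item one \emph{hub} $h_{xy}$ with neighborhood $S_{xy}$, for each neighbor $y$ of $x$ in $T$, and
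\item any number of \emph{intersection vertices}, the neighborhood of each being a clique of $G$ with at least $2$ and at most $k$ vertices.
\end{itemize}
It \emph{covers} an edge of $G$ if some intersection vertex is adjacent to both ends. Local witnesses at adjacent nodes $x,y$ \emph{agree} if $h_{xy}$ and $h_{yx}$ have opposite rotations. A \emph{solution} is a choice of a local witness at each node, such that adjacent ones agree and every edge of $G$ is covered.
\end{definition}

The \emph{union} of local witnesses on a subtree $T'$ of $T$ is obtained by identifying the copies of each vertex of $V$ and deleting the hubs $h_{xy}$ with $x,y\in T'$. Intersection vertices from different nodes remain distinct.

\begin{lemma}[Gluing]\label{le:glue}
If local witnesses $L_x$ on a subtree $T'$ agree along every edge of $T'$, then their union is planar and has deficiency $\sum_{x\in T'}\delta(L_x)$.
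\end{lemma}

\begin{proof}
We process the edges $xy$ of $T'$ one at a time. At each step we have two plane graphs on separate spheres, containing $h_{xy}$ and $h_{yx}$, whose common vertices are those of $S=S_{xy}$. Cut out a small disk around each of the two hubs. As the rotations are opposite, we can glue the remainders into one oriented sphere so that the severed edges join the two copies of each vertex of $S$. Contract these $|S|$ disjoint edges. The result is a plane graph in which all other hubs keep their rotations. We have lost $|S|+2$ vertices and $2|S|$ edges, so its deficiency is the sum of the two deficiencies.
\end{proof}

\begin{lemma}[Cutting]\label{le:cut}
Every $k$-witness $W$ of $G$ is the union of a solution.
\end{lemma}

\begin{proof}
Fix a plane drawing of $W$. The neighborhood of an intersection vertex is a clique of $G$; assign the vertex to a node whose bag contains this clique.

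For each ordered pair $(x,y)$ of adjacent nodes, let $D_{xy}$ consist of the vertices of $C_{xy}$ and their neighbors in $W$. Since $W$ is a witness, $W[D_{xy}]$ is connected and each vertex of $S_{xy}$ has a neighbor in it. Fix a tree $Q_{xy}\subseteq W$ consisting of a spanning tree of $W[D_{xy}]$ and one edge from each vertex of $S_{xy}$ to $D_{xy}$. The real vertices of $D_{xy}$ occur only in bags of $T_{xy}$, so its intersection vertices are assigned to nodes of $T_{xy}$. It follows that:
\begin{enumerate}
\item[(a)] for fixed $x$, the sets $D_{xy}$ are pairwise disjoint and avoid both $B_x$ and the intersection vertices assigned to $x$;
\item[(b)] $D_{xy}$ and $D_{yx}$ are disjoint.
\end{enumerate}

Take the subgraph of $W$ formed by $B_x$, the intersection vertices assigned to $x$ with their edges, and the trees $Q_{xy}$ for all neighbors $y$ of $x$. By (a), contracting each $Q_{xy}[D_{xy}]$ to a hub $h_{xy}$ turns it into a local witness $L_x$. The rotation at $h_{xy}$ depends only on the drawing of $Q_{xy}$. By (b), the same contractions turn $Q_{xy}\cup Q_{yx}$ into a plane $K_{2,|S_{xy}|}$ with poles $h_{xy}$ and $h_{yx}$. Hence $L_x$ and $L_y$ agree. Each intersection vertex of $W$ appears, with all its edges, in exactly one $L_x$. So every edge of $G$ is covered and the union is $W$.
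\end{proof}

\begin{theorem}\label{th:local}
$G$ has a $k$-map if and only if there is a solution. It has a hole-free $k$-map if and only if there is a solution with $\delta(L_x)=0$ for all $x$. The union of a solution is a $k$-witness, which in the second case has deficiency $0$.
\end{theorem}

\begin{proof}
The union of a solution is planar by Lemma~\ref{le:glue}. Its intersection vertices represent cliques of $G$ and cover all edges, so it is a $k$-witness. By Lemma~\ref{le:cut}, every $k$-witness $W$ arises in this way, and $\delta(W)=\sum_x\delta(L_x)$. No term of this sum is negative: as $n\ge3$ and no bag is contained in another, $L_x$ either has at least three vertices or consists of one real vertex and an isolated hub. So $\delta(W)=0$ exactly when all terms vanish. Now apply Lemma~\ref{le:maps}.
\end{proof}

\section{The Algorithm}\label{se:algo}

We search for a solution by dynamic programming. For hole-free maps, the only change is that ``local witness'' means one of deficiency $0$ throughout this section.

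Root $T$ at a node $r$, and let $T_x$ be the subtree rooted at $x$. Put $S_x=S_{xy}$ if $x$ has parent $y$, and $S_r=\emptyset$.

\begin{definition}
A \emph{partial solution} at $x$ is a choice of local witnesses on $T_x$, such that adjacent ones agree and they cover every edge of $G$ that lies in a bag of $T_x$ but not in $S_x$. Its \emph{signature} is $(\sigma,F)$, where $\sigma$ is the rotation at the hub of $L_x$ toward the parent (empty if $x=r$), and $F$ is the set of covered edges of $G[S_x]$. The \emph{record} $R_x$ is the set of \emph{maximal} signatures at $x$, that is, those for which no partial solution has the same $\sigma$ and a proper superset of $F$.
\end{definition}

The partial solutions at $r$ are the solutions, so a solution exists if and only if $R_r\neq\emptyset$.

\begin{lemma}\label{le:record}
We have $|R_x|\le t^{O(|S_x|)}$, and $|R_x|\le1$ if $|S_x|\le2$.
\end{lemma}

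\begin{proof}
Let $s=|S_x|$. There are at most $s!$ choices for $\sigma$. The set $F$ is determined by the subgraph of the union induced by $S_x$ and the intersection vertices. This subgraph is planar by Lemma~\ref{le:glue}, and deleting one of two twin intersection vertices from it does not change $F$. So Lemma~\ref{le:size} leaves at most $(s+1)^{26s}$ choices for $F$. If $s\le2$, there is only one cyclic order and $G[S_x]$ has at most one edge, so at most one signature is maximal.
\end{proof}

\begin{lemma}\label{le:step}
Given the records of the $d$ children of $x$, we can compute $R_x$ in $t^{O(t)}\cdot(d+1)$ time.
\end{lemma}

\begin{proof}
\emph{The recurrence.} Let $z$ be a child of $x$. An edge that lies in a bag of $T_z$ but not in $S_z$ has an end outside $B_x$, and can be covered only within $T_z$. An edge of $G[B_x]$ that is covered within $T_z$ lies in $S_z$. Therefore a partial solution at $x$ is the same thing as a local witness $L_x$ together with a partial solution at each child $z$, of signature $(\sigma_z,F_z)$, such that
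\begin{enumerate}
\item[(i)] the rotation at each $h_{xz}$ is the reverse of $\sigma_z$, and
\item[(ii)] every edge of $G[B_x]$ not in $S_x$ is covered by $L_x$ or belongs to some $F_z$.
\end{enumerate}
In its signature, $\sigma$ is read from $L_x$, and $F$ consists of the edges of $G[S_x]$ covered by $L_x$ or belonging to some $F_z$. Enlarging a set $F_z$ preserves (i) and (ii) and can only enlarge $F$. Hence we obtain $R_x$ by trying every $L_x$ with every choice of one entry from each $R_z$, and keeping the maximal signatures among the choices that satisfy (i) and (ii).

\smallskip
\emph{Listing the local witnesses.} Only the covered edges, the rotations at the hubs, and the deficiency of $L_x$ matter. Deleting one of two twin intersection vertices changes none of these, so we may assume that there is no such pair. From each class of twin hubs, keep one and set the others aside; they have only one possible rotation and can always be redrawn next to it. By Lemma~\ref{le:size}, the remaining hubs have at most $13(t+1)$ edges, or else no local witness exists and $R_x=\emptyset$. By the same lemma, the intersection vertices have at most $13(t+1)$ edges, and we can list $t^{O(t)}$ candidates for their neighborhoods. For each candidate made of cliques of admissible size, we have a graph with $O(t)$ edges. We try all its $t^{O(t)}$ rotation systems and keep the planar ones, which are recognized by applying Euler's formula to each component. Finally we restore the hubs set aside and, in the hole-free case, check that the deficiency is $0$.

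\smallskip
\emph{Running time.} No hub of degree at least three was set aside, so the sets $S_z$ with $|S_z|\ge3$ have total size at most $13(t+1)$. By Lemma~\ref{le:record}, $\prod_z|R_z|\le t^{O(t)}$. We thus examine $t^{O(t)}$ choices, each in $t^{O(1)}\cdot(d+1)$ time. Pairwise comparison then removes repeated and non-maximal signatures in $t^{O(t)}$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute $T$ by Lemma~\ref{le:twosided}. Cliques of $G$ have at most $t+1$ vertices, so every $k$-witness is a $(t+1)$-witness and it suffices to try $k=1,\dots,t+1$. For each $k$, compute the records bottom-up by Lemma~\ref{le:step}. Since $T$ has at most $n$ nodes, this takes $t^{O(t)}\cdot n$ time overall. By Theorem~\ref{th:local}, the answer is the first $k$ with $R_r\ne\emptyset$, if there is one.

To obtain a certificate, store with each entry of $R_x$ the local witness and the entries of the children that produced it. Following these from the root gives a solution within the same time bound. Its union is a $k$-witness, of deficiency $0$ in the hole-free case, and it certifies the answer by Lemma~\ref{le:maps}.
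\end{proof}

\section{Conclusions and Open Problems}\label{se:concl}

Once the decomposition is two-sided, a cyclic order and a set of covered edges are all that one bag needs to tell the next. The factor $t^{O(t)}$ comes from enumerating these data and the local witnesses. Can it be lowered to $2^{O(t)}$?

One observation may help. In a solution on the decomposition built in Lemma~\ref{le:twosided}, any two vertices of $B_x$ have a common neighbor in $L_x$, possibly a hub. So each $L_x$ is a witness of a complete graph, and such witnesses fall into four types~\cite{CGP02}. Since Lemma~\ref{le:twosided} runs in polynomial time for any width, it is natural to ask whether this classification, combined with Theorem~\ref{th:local}, leads to a polynomial-time algorithm for $k$-map graphs of unbounded treewidth.

\end{document}
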